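\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathtools}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}

\title{Real equiangular lines in dimension 18 and the\\ root systems of Niemeier lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a computer-free proof of the theorem of Greaves and Syatriadi that $\mathbb R^{18}$ contains at most $59$ equiangular lines.
We place a hypothetical system of $60$ lines in a Niemeier lattice by means of three orthogonal roots.
Only six root systems can then occur, and elementary counting excludes each of them.
\end{abstract}

\section{Introduction}

Lines through the origin of $\mathbb R^d$ are called \textbf{equiangular} if every two of them meet at one and the same angle.
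We write $N(d)$ for the largest possible number of such lines.
Work of Haantjes~\cite{Haantjes}, Van Lint and Seidel~\cite{vLS}, and Lemmens and Seidel~\cite{LS} determined $N(d)$ for $d\leqslant 13$ and for $d=15,21,22,23$.
The gaps remained for almost fifty years, until Greaves, Syatriadi, and Yatsyna~\cite{GSY1,GSY2} settled dimensions $14$, $16$, and $17$.
They also found $57$ equiangular lines in $\mathbb R^{18}$.
In 2022, Greaves and Syatriadi~\cite{GS} obtained the following upper bound.

\begin{thm}\label{thm:main}
$N(18)\leqslant 59$.
\end{thm}

Their proof enumerates $44$ characteristic polynomials by computer, eliminates $43$ of them by further enumerations and linear programming, and ends with a clique search in a graph on $454$ vertices.
Very recently, Djaljapayan, Liao, and Yu~\cite{DLY} proved the stronger result $N(18)=57$, together with $N(19)=72$ and $N(20)=90$; see also Greaves, Phan, and Zhu~\cite{GPZ} for dimension $19$.
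In dimension $18$, the argument of~\cite{DLY} treats several thousand root types with the help of computer certificates.
The purpose of this paper is to give a proof of Theorem~\ref{thm:main} that can be checked entirely by hand.
We do not recover the sharp bound of~\cite{DLY}.

Our starting point is taken from~\cite{DLY}.
Represent the lines by vectors $u_i$ of squared length $5/2$, and let $w$ be a vector of squared length $6$ orthogonal to all of them.
Then the vectors $u_i+w/2$ lie in an even unimodular lattice of rank $24$, with room to prescribe some roots.
In~\cite{DLY}, the prescribed roots are orthogonal to $w$.
We instead take $w$ to be the \emph{sum of three orthogonal roots}, each of which behaves like the switching root of Cao, Koolen, Munemasa, and Yoshino~\cite{CKMY}.
With this choice, only the six root systems in Table~\ref{tab:six} can occur, and in each of them the $u_i$ acquire explicit coordinates.

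\begin{table}[ht]
\centering
\begin{tabular}{l|cccccc}
Root system & $A_9^2D_6$ & $D_6^4$ & $D_4^6$ & $A_5^4D_4$ & $A_3^8$ & $A_1^{24}$\\ \hline
Dimension of the coordinate space & 18 & 18 & 19 & 19 & 20 & 21\\
Excluded by result & \ref{lem:A9} & \ref{lem:D6} & \ref{lem:D4} & \ref{lem:A5} & \ref{lem:A3} & \ref{thm:A1}
\end{tabular}
\caption{The six candidate root systems.}
\label{tab:six}
\end{table}

Some other ingredients also appear in~\cite{DLY}, namely estimates using the Frobenius norm of the shifted frame operator, minuscule weights, the description of sign vectors on five coordinates, and the use of Golay codes to bound lattice sections.
The configurations that we meet in $A_9^2$ and $A_5^3$, including the Latin square of order six, are those used to construct $57$ lines in~\cite{LMTY} and~\cite{MSY}.
Besides standard facts about quadratic forms, root systems, and the Golay code, we quote only the classical restrictions on the angle, Niemeier's classification, and the bound $N(14)\leqslant 29$ from~\cite{GKMS}.

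The paper is organised as follows.
In Section~\ref{sec:cand}, we find the six candidates and dispose of three.
In Section~\ref{sec:latin}, we exclude two more using partial Latin squares.
Section~\ref{sec:plane} treats the last one, $A_1^{24}$, by colouring the projective plane of order four.

\section{Candidate root systems}\label{sec:cand}

For the rest of the paper, we assume that $V=\mathbb R^{18}$ contains $60$ equiangular lines with common angle $\arccos\alpha$.
Since $60>2\cdot 18$, the number $1/\alpha$ is an odd integer \cite[Theorem~3.4]{LS}.
For $\alpha=1/3$ there are at most $34$ lines \cite[Theorem~4.5]{LS}.
The \textbf{relative bound}~\cite{vLS} allows at most $d(1-\alpha^2)/(1-d\alpha^2)$ lines in $\mathbb R^d$ when $d\alpha^2<1$, which excludes $\alpha\leqslant 1/7$.
Hence $\alpha=1/5$.

\subsection{Short vectors}

By the \textbf{norm} of a vector we mean its squared length.
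Choose vectors $u_1,\dots,u_{60}$ of norm $5/2$ on the lines, so that $(u_i,u_j)=\pm1/2$ for $i\ne j$.
We replace $u_i$ by $-u_i$ whenever convenient.
For integers $c_i$, expanding gives
\begin{equation}\label{eq:norm}
\Big|\sum c_iu_i\Big|^2\in \frac12\Big(\sum c_i\Big)^2+2\mathbb Z .
\end{equation}

Regard $V$ as a subspace of $\mathbb R^{24}$, let $P$ be the orthogonal projection onto $V$, and set
\[
F\coloneqq\sum_{i=1}^{60}u_iu_i^\T,\qquad H\coloneqq F-8P.
\]
For symmetric matrices we write $\langle X,Y\rangle=\tr XY$ and $\|X\|^2=\tr X^2$.
Since $\tr F=150$ and $\tr F^2=1260$, we have
\begin{equation}\label{eq:H}
\tr H=6\qquad\text{and}\qquad\|H\|^2=12 .
\end{equation}
Thus the eigenvalues of $F$ on $V$ are within $\sqrt{12}$ of $8$, so they lie strictly between $4$ and $12$.
In particular, the $u_i$ span $V$.

\begin{lem}\label{lem:short}
Let $y\in\mathbb R^{24}$.
\begin{enumerate}[label=(\roman*)]
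\item If $(y,u_i)\in\mathbb Z$ for all $i$ and $|y|^2\leqslant1$, then $y\perp V$.
\item If $(y,u_i)\in\frac12+\mathbb Z$ for all $i$, then $|y|^2>5/4$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Replace $y$ by $Py$ and suppose that $y\neq0$.
Each $(y,u_i)$ is $0$ or $\pm1$, so $Fy$ is a signed sum of $k=y^\T Fy>0$ of the $u_i$.
Hence $k^2\leqslant|y|^2|Fy|^2\leqslant|y|^2k(k+4)/2$.
This gives $2k\leqslant k+4|y|^2$, whereas $k>4|y|^2$.

(ii) We have $15\leqslant y^\T Fy<12|y|^2$.
\end{proof}

Call $y\in\mathbb R^{24}$ \textbf{odd} if it has norm $3/2$ and $(y,u_i)=\pm1/2$ for all $i$.
An odd vector satisfies
\begin{equation}\label{eq:odd}
y^\T Hy=15-8|Py|^2\geqslant3,
\end{equation}
with equality only if $y\in V$.
The next lemma shows that odd vectors are scarce.

\begin{lem}\label{lem:odd}
Let $y_1,\dots,y_k$ be odd vectors.
\begin{enumerate}[label=(\roman*)]
\item If they are pairwise orthogonal, then $k\leqslant2$.
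\item If their pairwise inner products are $\pm1/2$, then $k\leqslant4$.
If moreover $k=4$, then they lie in $V$ and these inner products are not all positive.
\end{enumerate}
\end{lem}
\begin{proof}
Set $Y=\sum y_ay_a^\T$.
By \eqref{eq:H}, \eqref{eq:odd}, and the Cauchy--Schwarz inequality, $\|Y\|^2\geqslant3k^2/4$.
Three orthogonal odd vectors give $\|Y\|^2=27/4$, and in (ii) we have $\|Y\|^2=k(k+8)/4$.
So it remains to consider $k=3$ in (i) and $k=4$ in (ii).
In both cases equality holds, whence each $y_a$ lies in $V$ and $H=4Y/k$.

Let $\sigma_i\in\{\pm1\}^k$ list the signs of $(y_1,u_i),\dots,(y_k,u_i)$.
If $\sigma_i$ and $\pm\sigma_j$ differed in exactly one position $a$, then $H(u_i\mp u_j)$ would equal $4y_a/k$ up to sign, and so would have norm $8/3$ or $3/2$.
But $H(u_i\mp u_j)$ is an integer combination of $u_1,\dots,u_{60}$, so \eqref{eq:norm} forbids this.

For $k=3$, it follows that $\sigma_i=\pm\sigma_1$ for all $i$.
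As the $u_i$ span $V$, the $y_a$ are parallel, a contradiction.
For $k=4$, it follows that the product of the entries of $\sigma_i$ does not depend on $i$.
Hence the inner products of $z=(y_1+y_2-y_3-y_4)/2\in V$ with the $u_i$ are all in $\mathbb Z$ or all in $\frac12+\mathbb Z$.
If $(y_a,y_b)=1/2$ for all $a\ne b$, then $z$ has norm $1$, contrary to Lemma~\ref{lem:short}.
\end{proof}

\subsection{Listing the candidates}

A \textbf{root} of an even lattice is a vector of norm $2$.
The next lemma is our variant of the embedding in~\cite{DLY}.

\begin{lem}\label{lem:embed}
There is an even unimodular lattice $\Lambda\subset\mathbb R^{24}$ that contains three pairwise orthogonal roots $r_1,r_2,r_3\in V^\perp$ and all the vectors $x_i=u_i+(r_1+r_2+r_3)/2$.
\end{lem}
\begin{proof}
Choose orthogonal vectors $r_1,r_2,r_3\in V^\perp$ of norm $2$.
We have $|x_i|^2=4$, $(x_i,r_k)=1$, and $(x_i,x_j)\in\{1,2\}$ for $i\neq j$.
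So the $x_i$ and $r_k$ generate an even lattice $M$ of rank $21$.
A positive definite rational quadratic space of dimension at least $4$ represents every positive rational number \cite[Chapter~IV]{Serre}.
We can therefore embed an orthogonal basis of $\mathbb QM$ in $\mathbb QE_8^3$, one vector at a time.
Let $\Lambda$ be a maximal even lattice in $\mathbb QE_8^3$ containing the image of $M$.
Any two maximal even lattices in a rational quadratic space are locally isometric \cite[91:2]{OMeara}, so $\Lambda$, like $E_8^3$, is unimodular.
\end{proof}

We fix $\Lambda$ from now on.
The part of Niemeier's classification that we need is the following.

\begin{thm}[\cite{Niemeier}; see {\cite[Chapters 16 and 18]{CS}}]\label{thm:niemeier}
If a positive definite even unimodular lattice of rank $24$ has a root, then its roots form a root system of rank $24$ whose irreducible components all have the same Coxeter number $h$.
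The system is $A_1^{24}$ if $h=2$, it is $A_3^8$ if $h=4$, it is $A_5^4D_4$ or $D_4^6$ if $h=6$, and it is $A_9^2D_6$ or $D_6^4$ if $h=10$.
If the roots are $\pm r_1,\dots,\pm r_{24}$, then the lattice consists of the vectors $\frac12\sum c_pr_p$ with $c\in\mathbb Z^{24}$ reducing modulo $2$ to a word of the binary Golay code.
\end{thm}

We identify a component with the subspace that it spans.
Recall that each root $r$ has inner product $1$ with exactly $2h-4$ roots, and that these roots together with $r$ span the component of $r$.

\begin{lem}\label{lem:roots}
Let $\beta\notin\{\pm r_1,\pm r_2,\pm r_3\}$ be a root of $\Lambda$ that is nonorthogonal to exactly $j$ of $r_1,r_2,r_3$, and let $\beta'$ be its projection onto $\{r_1,r_2,r_3\}^\perp$.
Then $j\leqslant2$, and
\begin{enumerate}[label=(\roman*)]
\item if $j=0$, then $(\beta,u_i)\in\{0,\pm1\}$ for all $i$;
\item if $j=1$, then $\beta'$ is odd;
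\item if $j=2$, then $\beta\perp V$.
\end{enumerate}
Furthermore, a component that contains at least two of $r_1,r_2,r_3$ is orthogonal to $V$, and hence has no root with $j=1$.
\end{lem}
\begin{proof}
The vector $\beta'$ has norm $2-j/2$, and $(\beta',u_i)\in j/2+\mathbb Z$ because $(\beta,x_i)\in\mathbb Z$.
So Lemma~\ref{lem:short} gives $j\neq 3$ and (iii).
If (i) fails, then we may assume that $(\beta,u_i)=2$, and the vector $u_i-\beta$ of norm $1/2$ contradicts Lemma~\ref{lem:short}(ii).
If (ii) fails, then we may assume that $(\beta',u_i)=3/2$.
Then $u_i-\beta'$ has norm $1$ and is not orthogonal to $u_i$, contrary to Lemma~\ref{lem:short}(i).

Now let $r_1$ and $r_2$ lie in one component.
Some root $\gamma$ with $(\gamma,r_1)=1$ is not orthogonal to $r_2$, and $\gamma'$ is a unit vector orthogonal to $V$.
Suppose that $(\beta,r_1)=1$ and $j=1$.
Then $(\beta',\gamma')\in\frac12+\mathbb Z$, so $\beta'-(\beta',\gamma')\gamma'$ has norm at most $5/4$, contrary to Lemma~\ref{lem:short}(ii).
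Thus every root $\beta$ with $(\beta,r_1)=1$ has $j=2$, and the component is orthogonal to $V$.
\end{proof}

\begin{thm}\label{thm:cand}
After renumbering $r_1,r_2,r_3$, the root system of $\Lambda$ is
\begin{enumerate}[label=(\roman*)]
\item $A_9^2D_6$ or $D_6^4$, with $r_1,r_2,r_3$ in one component $D_6$;
\item $A_5^4D_4$, with $r_1,r_2,r_3$ in one component $A_5$;
\item $D_4^6$ or $A_3^8$, with $r_1,r_2$ in one component and $r_3$ in another;
\item or $A_1^{24}$.
\end{enumerate}
\end{thm}
\begin{proof}
We use Lemma~\ref{lem:roots} throughout.
Suppose first that $r_1,r_2,r_3$ lie in one component.
It is orthogonal to $V$, so it has rank at most $6$ and is one of $A_5$, $A_6$, $D_4$, $D_5$, $D_6$, $E_6$.
In $A_6$ there is a root with $j=1$.
In $D_4$, $D_5$, and $E_6$, any three orthogonal roots lie in a subsystem $D_4$, which has a root with $j=3$.
This leaves (i) and (ii).

Next suppose that $r_1,r_2$ lie in a component $R$ and $r_3$ lies in another component $R'$.
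The roots $\beta$ with $(\beta,r_3)=1$ come in pairs $\{\beta,r_3-\beta\}$.
Taking one from each pair, we obtain $h-2$ odd vectors $\beta'$ with pairwise inner products $\pm1/2$, and these can be made all positive if $R'$ has type $A$.
By Lemma~\ref{lem:odd}(ii), we have $h\leqslant6$ and $R'\neq A_5$.
Also $R\ne A_4,A_5$, since these would have a root with $j=1$.
This leaves (iii).

Finally, suppose that $r_1,r_2,r_3$ lie in three components.
If $h>2$, then each of these contains an odd vector, contrary to Lemma~\ref{lem:odd}(i).
\end{proof}

\subsection{Minuscule weights}

Call a component \textbf{free} if it contains none of $r_1,r_2,r_3$.
By Lemma~\ref{lem:roots}(i), the projection of $u_i$ onto a free component is zero or a \textbf{minuscule weight}, that is, a nonzero vector whose inner products with the roots lie in $\{0,\pm1\}$.
We recall these weights, grouped into classes modulo the root lattice \cite[Chapter~4]{CS}.
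\begin{itemize}
\item In $A_{n-1}$ they are the vectors $w_B=\mathbf 1_B-\frac{|B|}{n}\mathbf 1$ for $\emptyset\ne B\subsetneq\{1,\dots,n\}$.
The class of $w_B$ is $|B|\in\mathbb Z/n\mathbb Z$, and $(w_B,w_C)=|B\cap C|-|B||C|/n$.
We write $w_x$ for $w_{\{x\}}$.
\item In $D_4$ there are three classes, each consisting of an orthonormal basis and its negative.
Weights from different classes have inner product $\pm1/2$, and the $24$ weights form a rescaled root system $D_4$.
\item In $D_6$ one class consists of an orthonormal basis and its negative.
The other two each consist of $16$ opposite pairs of norm $3/2$, and inner products between these two classes are integers.
\end{itemize}
The vectors $u_i\pm u_j$ lie in the even lattice $\Lambda$, and every root lies in a single component.
Hence
\begin{equation}\label{eq:glue}
\parbox{0.82\textwidth}{$u_i\pm u_j$ is never congruent, modulo the root lattice, to a sum of one, two, or three unit vectors from distinct components.}
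\end{equation}

\begin{lem}\label{lem:A9}
The root system of $\Lambda$ is not $A_9^2D_6$.
\end{lem}
\begin{proof}
The minuscule weights of $A_9$ have norms $0.9$, $1.6$, $2.1$, $2.4$, and $2.5$.
So the class of $u_i$ in $A_9^2$ is $(5,0)$, $(0,5)$, $(\pm1,\pm2)$, or $(\pm2,\pm1)$.
Any two classes $(a,b)$ and $(a',b')$ that occur satisfy $aa'+bb'\equiv5\pmod{10}$.
Thus at most one of $(5,0)$ and $(0,5)$ occurs, and the relative bound in $\mathbb R^9$ allows at most $13$ such vectors.
Likewise, after a choice of signs and coordinates, all the other vectors have the form $(w_x,w_B)$ with $|B|=2$.
Two with the same $B$ would have inner product at least $3/2$.
Hence there are at most $13+\binom{10}{2}=58$ vectors.
\end{proof}

The next lemma is a form of the pillar argument of Lemmens and Seidel~\cite{LS}.

\begin{lem}\label{lem:pillar}
Suppose that $m$ of the $u_i$ have the form $p+\eps$, where $\eps$ is one of $t$ orthonormal vectors and $p$ belongs to one of $s$ opposite pairs of vectors orthogonal to all of these.
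Then $3m\leqslant2s+4t$.
Each $\eps$ occurs at most four times, and if it occurs four times, then the corresponding vectors $p$ form a regular tetrahedron centred at the origin.
\end{lem}
\begin{proof}
For fixed $\eps$, the vectors $p$ have norm $3/2$ and pairwise inner products $-1/2$ or $-3/2$.
The norm of their sum is nonnegative, which gives the last sentence of the lemma.
If two of them are opposite, then there is no third; let this happen for $b$ choices of $\eps$.
Vectors $p$ belonging to different $\eps$ have inner product $\pm1/2$, and so are not parallel.
Hence $m\leqslant s+b$ and $m\leqslant4t-2b$.
\end{proof}

\begin{lem}\label{lem:D6}
The root system of $\Lambda$ is not $D_6^4$.
\end{lem}
\begin{proof}
Each $u_i$ is a sum $p+\eps$ of weights of norms $3/2$ and $1$ from two of the three free components.
Consider the $u_i$ for which $p$ lies in a given component.
As their inner products are not integers, the weights $p$ lie in one class.
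By \eqref{eq:glue}, the weights $\eps$ lie in one component.
Lemma~\ref{lem:pillar} with $(s,t)=(16,6)$ allows at most $18$ such vectors, so there are at most $54$ in all.
\end{proof}

For the third candidate we use a standard consequence of the Perron--Frobenius theorem.

\begin{lem}\label{lem:perron}
Let $e$ have norm $1/2$, and suppose that $m$ of the $u_i$ have the form $e+a$ with $a\perp e$, where the vectors $a$ span a space of dimension $d$.
\begin{enumerate}[label=(\roman*)]
\item If $m>d$, then $e\in V$.
\item If no three of the vectors $a$ sum to zero, then $m\leqslant4d/3$.
\end{enumerate}
\end{lem}
\begin{proof}
The Gram matrix of the vectors $a$ is $2I-A$, where $A$ is the adjacency matrix of a graph.
Each connected component of this graph contributes at most $1$ to the nullity $m-d$, and does so with a positive null vector.
Such a null vector expresses a nonzero multiple of $e$ as a combination of the $u_i$, which proves (i).
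A contributing component has at least four vertices unless it is a triangle, and the vectors of a triangle sum to zero.
So $m-d\leqslant m/4$ in (ii).
\end{proof}

Note that three vectors taken from an orthonormal basis and its negative never sum to zero.
This will give the hypothesis of (ii) whenever we need it.

\begin{lem}\label{lem:D4}
The root system of $\Lambda$ is not $D_4^6$.
\end{lem}
\begin{proof}
The component of $r_3$ contains the odd vectors $\pm e_1\pm e_2\pm e_3$, where $e_1,e_2,e_3$ are orthogonal vectors of norm $1/2$.
These lie in $V$ by Lemma~\ref{lem:odd}(ii).
Since $u_i$ has inner product $\pm1/2$ with each odd vector, it equals $e_k+\eps+\eps'$ up to sign, where $k\in\{1,2,3\}$ and $\eps,\eps'$ are weights from two of the four free components.

Fix $k$.
By \eqref{eq:glue}, two such vectors either have the same class in every free component or use disjoint pairs of components.
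So they fall into at most two families.
The vectors $\eps+\eps'$ of the two families span orthogonal subspaces of $V\cap\{e_1,e_2,e_3\}^\perp$, whose dimensions are at most $8$ and sum to at most $15$.
By Lemma~\ref{lem:perron}(ii), there are at most $10+9$ vectors for each $k$, and at most $57$ in all.
\end{proof}

\section{Partial Latin squares}\label{sec:latin}

In this section, we exclude $A_5^4D_4$ and $A_3^8$.
In both cases $V$ is a proper subspace of the coordinate space, and we bound the number of vectors that can satisfy the resulting linear equations.

\subsection{Bounds in small subspaces}

\begin{lem}\label{lem:small}
A subspace of dimension $14$ contains at most $29$ of the $u_i$, and a subspace of dimension $8$ contains at most $10$.
\end{lem}
\begin{proof}
The first statement is the bound $N(14)\leqslant29$ of Greaves, Koolen, Munemasa, and Sz\"oll\H osi~\cite{GKMS}.
The second is also known, and their method gives a short proof.
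Let $G$ be twice the Gram matrix of eleven of the $u_i$ in $\mathbb R^8$.
Modulo $2$, it is the all-ones matrix $J$.
So its eight largest eigenvalues $\lambda$ are the zeros of a monic integer polynomial congruent to $x^7(x+1)$ modulo $2$, and at most one of them equals $7$.
From $\tr G=55$ and $\tr G^2=385$ we get $\sum(\lambda-7)^2=7$.
The nonzero numbers $\lambda-7$ have an integer product.
By the inequality of arithmetic and geometric means, there are exactly seven of them and each is $\pm1$.
Hence $G-G(G-7I)^2$ is positive semidefinite with trace $7$.
But this matrix is congruent to $J$ modulo $2$, so its trace is at least $11$.
\end{proof}

A \textbf{partial Latin square} of order $n$ is a set of triples $(x,y,z)\in\{1,\dots,n\}^3$, any two of which agree in at most one position.
The triples are its \textbf{cells}, and $x$, $y$, and $z$ are the row, column, and symbol of the cell.
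There are at most $n^2$ cells.

\begin{lem}\label{lem:two}
Suppose that all cells of a partial Latin square of order $n\geqslant 4$ satisfy $\phi(x)+\psi(y)=0$, where $\phi$ and $\psi$ are real functions, each with sum zero and not both zero.
Then there are at most $(n-1)^2+1$ cells.
There are at most $n(n-2)$ unless each of $\phi$ and $\psi$ takes some value exactly $n-1$ times.
\end{lem}
\begin{proof}
If $\psi=0$, then $\phi$ is nonzero on at least two rows, and these are empty.
If $\psi$ takes no value more than $n-2$ times, then each row has at most $n-2$ cells.
The same holds with $\phi$ and $\psi$ exchanged.
Otherwise both functions have level sets of sizes $n-1$ and $1$, which allows at most $(n-1)^2+1$ cells.
\end{proof}

\begin{lem}\label{lem:three}
Suppose that a partial Latin square of order $4$ has at least $13$ cells, all satisfying $\phi(x)+\psi(y)+\theta(z)=0$ for real functions $\phi,\psi,\theta$.
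Then these functions are constant.
\end{lem}
\begin{proof}
Some row $x_0$ is full.
After renaming symbols and adding constants, its cells are $(x_0,y,y)$ and $\phi(x_0)=0$.
Then every cell satisfies $\psi(z)-\psi(y)=\phi(x)$.
Recall that distinct cells give distinct pairs $(y,z)$.

Suppose that a row with $\phi(x)\ne0$ has three cells.
The three arcs $y\to z$ contain no cycle, so they form a path, and the values of $\psi$ are four distinct terms of an arithmetic progression.
Four values of the difference $\psi(z)-\psi(y)$ then account for at most $4+3+3+2=12$ pairs, a contradiction.
So $\phi$ vanishes on all rows with at least three cells.
These rows contain at least $11$ cells, whereas a nonconstant $\psi$ has $\psi(y)=\psi(z)$ for at most $10$ pairs.
Thus $\psi$ and $\theta=-\psi$ are constant, and so is $\phi$, since no row is empty.
\end{proof}

\subsection{One square of order six}

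\begin{lem}\label{lem:A5}
The root system of $\Lambda$ is not $A_5^4D_4$.
\end{lem}
\begin{proof}
Here $V$ is a hyperplane in the span of the free components $A_5^3D_4$.
Let $(\xi_1,\xi_2,\xi_3,\xi_4)$ be a normal vector.
The minuscule weights of $A_5$ have norms $5/6$, $4/3$, and $3/2$, so the $u_i$ are of two kinds.

Those of the first kind are $(\pm w_x,\pm w_y,\pm w_z,0)$; let there be $n_0$ of them.
Their inner products modulo $1$ show that the patterns of signs agree up to negation, so we may take all signs to be positive.
The triples $(x,y,z)$ then form a partial Latin square of order $6$.

Those of the second kind are $p+\eps$, where $\eps$ is a weight of $D_4$ and $p=w_B$ with $|B|=3$.
Let $n_k$ of them have $p$ in the $k$th copy of $A_5$.
Two such vectors have the same $k$ if and only if their weights $\eps$ lie in the same class.
By Lemma~\ref{lem:pillar} with $(s,t)=(10,4)$, we have $n_k\leqslant12$.
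By Lemma~\ref{lem:small}, we have $n_k\leqslant10$ unless $\xi_k=\xi_4=0$.

Suppose that $(\xi_1,\xi_2,\xi_3)\ne0$, say $\xi_1\ne0$.
Then $n_0\leqslant29$ by Lemma~\ref{lem:small}, so one of $n_1,n_2,n_3$ exceeds $10$, and we may assume that $\xi_3=\xi_4=0$.
Now Lemma~\ref{lem:two} applies to the functions $(\xi_1,w_x)$ and $(\xi_2,w_y)$.
The number of vectors is at most $26+10+10+12=58$ if $\xi_2\ne0$, and at most $24+10+12+12=58$ if $\xi_2=0$.

Hence $\xi_1=\xi_2=\xi_3=0$, and every $\eps$ that occurs is orthogonal to $\xi_4$.
A hyperplane contains at most six opposite pairs of weights of $D_4$.
Since $n_0\leqslant36$, six pairs must occur four times each.
Two of them lie in one class, so we obtain two tetrahedra in one $A_5$, using eight of the ten pairs $\pm w_B$.
Their spans have dimension $3$, and therefore share a unit vector $v$.
Each tetrahedron contributes $2$ to $\sum(v,w_B)^2$.
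But this sum, taken over all ten pairs, is only $3$.
\end{proof}

\subsection{Four squares of order four}

In this subsection, we suppose that the root system is $A_3^8$.
The component of $r_3$ contains odd vectors $y_1,y_2$ with $(y_1,y_2)=1/2$.
Set $e=(y_1-y_2)/2$ and $f=(y_1+y_2)/4$; these are orthogonal, of norms $1/2$ and $1/4$.
The minuscule weights of $A_3$ are six vectors $\eps$, forming an orthonormal basis and its negative, and eight vectors $p$ of norm $3/4$, forming two opposite tetrahedra.
We always have $(\eps,p)=\pm1/2$.
Choosing signs so that $(y_1,u_i)=1/2$, we find that each $u_i$ has one of the forms
\[
e+\eps+\eps'\quad(\textbf{type I}),\qquad f+p+p'+p''\quad(\textbf{type II}),
\]
where the weights come from distinct free components.
Two of the $u_i$ belong to the same \textbf{family} if they have the same class in every free component.

By \eqref{eq:glue}, different families of type I use disjoint pairs of components, so there are at most three of them.
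A vector of type I and a vector of type II share exactly one free component, since their inner product is $\pm1/2$.

\begin{lem}\label{lem:typeI}
A family of type I has at most six members.
\end{lem}
\begin{proof}
Suppose that a family $\mathcal C$ of type I has $m\geqslant7$ members, and let $Q$ be the projection onto its two free components.
By Lemma~\ref{lem:perron}, we have $m\leqslant8$, and $V$ contains $e$ and both components.
Set
\[
X=\sum_{u\in\mathcal C}uu^\T-m\,ee^\T-\frac m3Q,\qquad Y=y_1y_1^\T+y_2y_2^\T .
\]
The matrix $X$ is orthogonal to $ee^\T$, $Q$, $P$, and $Y$.
Moreover, $u_i^\T Xu_i$ equals $6-2m/3$ if $u_i\in\mathcal C$ and $0$ otherwise.
Hence $\langle H,X\rangle=\|X\|^2=6m-2m^2/3\geqslant16/3$.
We also have $\|Y\|^2=5$, and $\langle H,Y\rangle\geqslant6$ by \eqref{eq:odd}.
Bessel's inequality gives $\|H\|^2\geqslant16/3+36/5>12$, contrary to \eqref{eq:H}.
\end{proof}

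\begin{lem}\label{lem:A3}
The root system of $\Lambda$ is not $A_3^8$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:typeI}, at least $42$ vectors have type II.
Each family of type II is a partial Latin square of order $4$, so there are at least three such families.
Suppose that two vectors of type II use the same tetrahedron in $s$ components and opposite tetrahedra in $o$ components.
Their inner product is $(1-s+o)/4$ modulo $1$, so $(s,o)$ is $(3,0)$, $(1,2)$, or $(0,1)$, and \eqref{eq:glue} excludes $(1,2)$.
Thus two different families share exactly one free component, and no three share the same one.
Adding an empty family if necessary, we can number the families $1,2,3,4$ and name the free components $W_{ab}=W_{ba}$ so that family $a$ lies in the $10$-dimensional space
\[
U_a=\mathbb Rf\oplus\bigoplus_{b\ne a}W_{ab}.
\]
A family of type I then uses two components $W_{ab}$ and $W_{cd}$ with $\{a,b,c,d\}=\{1,2,3,4\}$.
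Let the families of type II have sizes $n_1\leqslant n_2\leqslant n_3\leqslant n_4$, with sum $n\geqslant42$.

Let $K$ be the orthogonal complement of $V$ in the span of $e$, $f$, and the $W_{ab}$, so that $\dim K=2$.
We have $e\notin K$, since otherwise all the $u_i$ have type II and $2f$ contradicts Lemma~\ref{lem:short}(ii).
Suppose that $\xi\in K$ is orthogonal to $U_4$ but not to $U_a$, where $\{a,b,c\}=\{1,2,3\}$.
By Lemma~\ref{lem:two},
\begin{equation}\label{eq:ten}
\parbox{0.82\textwidth}{$n_a\leqslant10$, and $n_a\leqslant8$ unless the projections of $\xi$ onto $W_{ab}$ and $W_{ac}$ are both nonzero multiples of weights $p$.}
\end{equation}
In particular, if a nonzero $\xi\in K$ is orthogonal to both $U_3$ and $U_4$, then $n_1,n_2\leqslant8$.
We claim that $n=42$, that $n_3=10$, and that some $\xi\in K$ is orthogonal to $U_4$ but not to $U_3$.

First suppose that $n_4\leqslant12$.
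Since $n_4\geqslant11$, Lemma~\ref{lem:small} shows that the projection of $K$ onto $U_4$ has dimension at most $1$.
So some nonzero $\xi\in K$ is orthogonal to $U_4$.
If it is orthogonal to another $U_a$, then $n\leqslant12+12+8+8=40$ by \eqref{eq:ten}.
Otherwise $n\leqslant12+3\cdot10$, and the claim follows.

Now suppose that $n_4\geqslant13$.
Then $K\perp U_4$ by Lemma~\ref{lem:three}, and $n_3\geqslant9$ since $n_4\leqslant16$.
By \eqref{eq:ten}, the projection of $K$ onto $W_{13}$ lies in a union of four lines.
So some nonzero vector of $K$ is orthogonal to $W_{13}$, and hence, by \eqref{eq:ten} again, to $U_3$.
Thus $n_1,n_2\leqslant8$.
If $K\perp U_3$, then $K$ projects onto a plane in $W_{12}$, which is orthogonal to at most one vertex of each tetrahedron.
This gives $n_1,n_2\leqslant4$ and $n\leqslant40$.
Otherwise $n\leqslant8+8+10+16$, and again the claim follows.

There are therefore $18$ vectors of type I, six in each of three families.
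They lie in the $17$-dimensional space $V\cap f^\perp$, so they are dependent, and $e\in V$ by Lemma~\ref{lem:perron}(i).
Take $\xi$ as in the claim, and take a vector $u_i=e+\eps+\eps'$ with $\eps\in W_{13}$ and $\eps'\in W_{24}$.
Then $0=(\xi,u_i)=(\xi,\eps)$.
But $(\xi,\eps)\ne0$ by \eqref{eq:ten}, since $n_3=10$.
\end{proof}

\section{The projective plane of order four}\label{sec:plane}

One candidate from Theorem~\ref{thm:cand} is left.
In this section, we prove the following theorem.

\begin{thm}\label{thm:A1}
The root system of $\Lambda$ is not $A_1^{24}$.
\end{thm}

Suppose that the roots are $\pm r_1,\dots,\pm r_{24}$.
The octads of the Golay code that contain $1,2,3$, with these three coordinates deleted, are the $21$ lines of the projective plane $\mathrm{PG}(2,4)$ on the other $21$ coordinates \cite[Chapter~11]{CS}.
In this section, points and lines are those of this plane.
In the orthonormal basis $r_4/\sqrt2,\dots,r_{24}/\sqrt2$, each $\sqrt2u_i$ has five entries $\pm1$ and all other entries $0$.
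Since $x_i\in\Lambda$, its support is a line.
Let $t_\ell$ be the number of the $u_i$ with support $\ell$, so that $\sum t_\ell=60$.

\subsection{A colouring of the points}

The lattice $\mathbb Z^{21}\cap V^\perp$ is primitive of rank $3$, so a basis $\xi_1,\xi_2,\xi_3$ of it remains independent modulo $2$.
The \textbf{colour} of a point $p$ is the reduction of $(\xi_1(p),\xi_2(p),\xi_3(p))$ to $\mathbb F_2^3$.
For each nonzero linear functional on $\mathbb F_2^3$, the set of points on whose colour it takes the value $1$ is called a \textbf{word}.
There are seven words, all nonempty.
With the empty set, they form a vector space under symmetric difference.

\begin{lem}\label{lem:colour}
Suppose that $t_\ell\geqslant1$.
Then the colours on $\ell$ sum to zero, and either $t_\ell$ points of $\ell$ have the same colour, or $t_\ell=4$ and the colours on $\ell$ have the form $0,0,0,x,x$.
Moreover, at most one line has $t_\ell=5$.
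\end{lem}
\begin{proof}
The first statement holds because each $\xi_k$ is orthogonal to a sign vector on $\ell$.
Changing signs of coordinates, we take one of the $t_\ell$ sign vectors to be $(1,1,1,1,1)$.
Up to negation, each of the others has exactly two negative entries.
These pairs of points meet one another, so they are the edges of a star or a triangle.
Each edge $\{p,q\}$ gives $\xi_k(p)+\xi_k(q)=0$.
Thus the $t_\ell$ vertices of a star have one colour, and the vertices of a triangle have colour $0$.

If $t_\ell=5$, then the five sign vectors have Gram matrix $4I+J$, so $V$ contains the coordinate vectors of $\ell$.
The principal submatrix of $F-\frac{25}3P$ on $\ell$ then has nonzero diagonal and $20$ off-diagonal entries in $\frac12+\mathbb Z$.
By \eqref{eq:H}, we have $\|F-\frac{25}3P\|^2=10$, so there cannot be two such lines.
\end{proof}

\subsection{Even sets}

A set of points is \textbf{even} if it meets every line in an even number of points.
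Consider a nonempty even set of size $w$.
Counting incident points and pairs of points shows that $w$ is even, that $w(w-6)/8$ lines meet the set in four points, and that $w(16-w)/4$ lines meet it in two.
This leaves the following possibilities.
\begin{equation}\label{eq:even}
\begin{array}{l|cccccc}
w&6&8&10&12&14&16\\ \hline
\text{lines missing the set}&6&3&1&0&0&1
\end{array}
\end{equation}
An even set of size $16$ is the complement of a line.
An even set of size $6$ is a \textbf{hyperoval}; no three of its points are collinear.

\begin{lem}\label{lem:alleven}
Every word is even.
\end{lem}
\begin{proof}
A sum of lines modulo $2$, with the coordinates $1,2,3$ restored if the number of summands is odd, belongs to the Golay code.
So it is empty, or is a line, or has at least $8$ points.
Dually, the lines meeting a given set of points in an odd number of points are none, or are the five lines through a point, or number at least $8$.
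For a word, all these lines have $t_\ell=0$.
By Lemma~\ref{lem:colour}, at most six lines have $t_\ell=0$, since $14\cdot4+1<60$.

Suppose that some word is not even.
Then there is a point $p$ such that $t_\ell=0$ for all $\ell\ni p$, and every word that is not even has odd intersection with precisely these lines.
Hence there are three even words $c_1,c_2,c_3$, and they sum to zero.
A line with $t_\ell=4$ carries at most one nonzero colour, so it misses some $c_k$.
A line with $t_\ell=5$ misses all three.
As only $16$ lines avoid $p$, there are at least $60-3\cdot16=12$ pairs $(\ell,k)$ such that $\ell$ misses both $p$ and $c_k$.

One of the $c_k$ does not contain $p$, and if it has size $6$ or $8$, then it misses a line through $p$.
If at most one $c_k$ were a hyperoval, then \eqref{eq:even} would allow at most $6+3+3-1=11$ pairs.
So we may assume that $c_1$ and $c_2$ are hyperovals.
Since $|c_3|\geqslant6$, we can choose two points of $c_1\setminus c_2$ different from $p$.
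Each lies on three lines that meet $c_2$, at least two of which avoid $p$.
This gives at least three distinct lines avoiding $p$, each containing three or more points of $c_1\cup c_2$.
No colour occurs three times on such a line, so it has $t_\ell\leqslant2$.
Therefore $\sum t_\ell\leqslant3\cdot2+13\cdot4+1=59$, a contradiction.
\end{proof}

\subsection{Counting pairs of the same colour}

Let $n_x$ denote the number of points of colour $x$, and let $\pi_\ell$ denote the number of pairs of points on $\ell$ that have the same colour.

\begin{lem}\label{lem:no16}
No word has size $16$.
\end{lem}
\begin{proof}
Suppose that a word $c$ is the complement of a line $\ell_0$.
The colours on $c$ are nonzero and differ from those on $\ell_0$.
By Lemma~\ref{lem:colour}, we have $2t_\ell\leqslant3+\pi_\ell$ for $\ell\ne\ell_0$.
Hence
\[
\sum t_\ell\leqslant5+30+\frac12\sum_x\binom{n_x}2,
\]
where $x$ runs over the four colours that define $c$.
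Every word has at least four points in $c$: either it lies in $c$, or it contains a point of $\ell_0$ and a further point on each of the other four lines through that point.
The six words other than $c$ therefore split $c$ in three ways, each time into parts whose sizes differ by at most $8$.
By Parseval's identity, $4\sum n_x^2\leqslant16^2+3\cdot8^2$.
Thus $\sum\binom{n_x}2\leqslant48$ and $\sum t_\ell\leqslant59$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A1}]
By Lemma~\ref{lem:colour}, every line satisfies $3t_\ell\leqslant4+2\pi_\ell$.
Summing over the lines gives $\sum n_x^2\geqslant117$.
By Parseval's identity,
\begin{equation}\label{eq:parseval}
\sum_c(21-2|c|)^2=8\sum_xn_x^2-21^2\geqslant495,
\end{equation}
where $c$ runs over the seven words.
By Lemmas~\ref{lem:alleven} and~\ref{lem:no16}, each word has size $6$, $8$, $10$, $12$, or $14$, and contributes $81$, $25$, $1$, $9$, or $49$, respectively.
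Furthermore, $\sum|c|=4(21-n_0)$ is divisible by $4$.
With at most four hyperovals, the sum in \eqref{eq:parseval} is at most $471$.
With five, both other words must have size $14$, giving $\sum|c|=58$.
With seven, $\sum|c|=42$.
So there are exactly six hyperovals, and the last word has size $8$ or $12$.
Accordingly, $(n_0,\sum n_x^2)$ is $(10,119)$ or $(9,117)$, and $\sum_{x\ne0}\binom{n_x}2$ is $4$ or $12$.

If a line contains two points of the same nonzero colour, then its other three points have colour $0$.
Indeed, otherwise three of its points would lie in two common words, one of which is a hyperoval.
Such a line has $t_\ell\leqslant4$.
On every other line the nonzero colours are distinct, and the colour $0$ occurs, since five distinct nonzero elements of $\mathbb F_2^3$ do not sum to zero.
For these lines, $t_\ell$ is at most the number of points of colour $0$ on $\ell$.
Therefore
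\[
\sum t_\ell\leqslant5n_0+\sum_{x\ne0}\binom{n_x}2\in\{54,57\},
\]
a contradiction.
\end{proof}

All six candidates in Theorem~\ref{thm:cand} have now been excluded.
So $\mathbb R^{18}$ does not contain $60$ equiangular lines, and Theorem~\ref{thm:main} follows.

\end{document}
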